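# Exact ground states and soliton stripes in dense ferromagnetic spin-1 Bose gases with Raman-induced spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without a variational ansatz, the mean-field ground states of a ferromagnetic spin-1 Bose gas with Raman coupling when the interaction energy is large compared with the recoil energy. We prove that the plane wave, the zero-momentum state and an unmagnetized stripe are global minimizers of the Gross-Pitaevskii energy in their respective regions. The high-density phase boundaries are obtained in closed form. The stripe is a lattice of spin solitons. It reaches the zero-momentum phase through a continuous transition at which its period diverges logarithmically and no roton softens. This mechanism differs from both the roton-driven and the first-order transitions found earlier, and it persists at large finite density.

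## I. Introduction

Raman lasers couple the spin of an atom to its momentum, and the resulting magnetic transitions have been observed in spin-1 condensates [1]. Theory predicts a zero-momentum (ZM) phase, a plane-wave (PW) phase and several stripe phases [2,3]. Yu [4] and Sun *et al.* [5] obtained the interacting phase diagram from a superposition of three plane waves, which Ref. [5] also checked against numerical solutions. Martone *et al.* [6] included higher harmonics numerically.

For ferromagnetic interactions these works find one stripe phase, called STR3 in Ref. [4]. In Refs. [4,5] it emerges from the ZM phase when a roton gap closes. Reference [6] finds that this transition can also be first order. It further notes that, as the density grows, the triple point moves to larger Raman coupling and the PW-ZM transition can become entirely second order. To our knowledge, neither the high-density form of the diagram nor the global minimality of its states has been established.

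Here we settle both questions. Table I gives the boundaries in terms of the Raman coupling $\Omega$, the quadratic Zeeman field $\Lambda$, the recoil energy $E_r$, the spin interaction energy $c_2\bar n<0$, and the function

$$
C(a)=\frac1{2\pi}\int_0^{2\pi}|e^{i\phi}-a|\,d\phi=\frac2\pi\left[2E(a)-(1-a^2)K(a)\right].\tag{1}
$$

Here $K$ and $E$ are complete elliptic integrals of modulus $a$. The three lines meet at

$$
\Omega_c=\frac{\sqrt2\,\pi^2}{4}E_r\simeq3.49E_r,\qquad \Lambda_c=\Big(4-\frac{\pi^2}{4}\Big)E_r\simeq1.53E_r .\tag{2}
$$

**Table I.** Phase boundaries at high density.

| Transition | Location | Character |
|---|---|---|
| PW-STR3 | $\Omega=4\sqrt2E_r\,a/C^2$, $\ \Lambda=4E_r(1-C^{-2})$, $\ 0<a<1$ | First order; magnetization jump $\sqrt{1-a^2}$ |
| PW-ZM | $\Lambda=4E_r-\Omega/\sqrt2$, $\ \Omega>\Omega_c$ | Second order |
| STR3-ZM | $\Omega=\Omega_c\sqrt{\dfrac{2\lvert c_2\rvert\bar n-\Lambda}{2\lvert c_2\rvert\bar n+\Lambda}}$, $\ \Lambda>\Lambda_c$ | Continuous; period diverges |

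The planar soliton lattice, its critical field and its logarithmic law are classical results for chiral magnets and cholesterics [7,8]. Such nucleation transitions have been studied numerically in helimagnets [9]. A related sine-Gordon reduction was proved for real, one-dimensional spin-1/2 condensates [10]. The new steps here are an inequality that excludes every nonplanar modulated state, and a transfer of the result to the full three-component problem at finite density.

Section II introduces the model, and Sec. III treats the uniform states. Section IV constructs the stripe and establishes the phase diagram. Section V discusses the range of validity. The longer proofs are in the Appendixes.

## II. Model and high-density limit

We use the conventions of Ref. [4], with $\hbar=1$. In the rotating frame an atom of mass $m_a$ has the Hamiltonian

$$
H_R=\frac{(p_x-2k_rF_z)^2+p_\perp^2}{2m_a}+\frac{\Omega}{\sqrt2}F_x+\Lambda F_z^2 ,
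$$

and $E_r=k_r^2/2m_a$. The Gross-Pitaevskii (GP) interaction energy density is $\frac12c_0n^2+\frac12c_2|\boldsymbol{\mathcal F}|^2$, with $n=\psi^\dagger\psi$ and $\boldsymbol{\mathcal F}=\psi^\dagger\mathbf F\psi$. We assume $\Omega>0$, $c_2<0$ and $c_0+c_2>0$.

Measure lengths in units of $1/2k_r$, energies in $4E_r$, and densities in the mean density $\bar n$. Rotate the spin by $\pi$ about the $y$ axis, and define

$$
h=\frac{\Omega}{4\sqrt2E_r},\quad \lambda=\frac{\Lambda}{4E_r},\quad j=\frac{|c_2|\bar n}{4E_r},\quad \gamma=\frac{c_0+c_2}{|c_2|}.
$$

Since $|\boldsymbol{\mathcal F}|^2=n^2-|A|^2$ with $A=\psi_0^2-2\psi_+\psi_-$, the grand-canonical energy density is, up to a constant,

$$
\mathcal L=|\mathcal D\psi|^2+|\nabla_\perp\psi|^2-h\mathcal F_x+\lambda\psi^\dagger(F_z^2-\tfrac12)\psi-\mu(n-1)+j\mathcal V ,\tag{3}
$$

$$
\mathcal D=\partial_x+iF_z,\qquad \mathcal V=\tfrac12\gamma(n-1)^2+\tfrac12|A|^2 .
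$$

The chemical potential $\mu$ is measured from $\gamma j+\lambda/2$. The energy is invariant under translations, global phase changes, and the map $\Theta:(\psi_+,\psi_0,\psi_-)\to(\psi_-^*,\psi_0^*,\psi_+^*)$, which reverses $\mathcal F_z$.

A ground state minimizes the average of $\mathcal L$ in the thermodynamic limit. Our lower bounds hold for all three-dimensional configurations. Isolated defects do not change the average, so uniqueness statements refer to configurations that are periodic up to a phase, with arbitrary period.

For $j\to\infty$ the spinor is confined to the manifold $\mathcal M=\{n=1,\ A=0\}$. These states are fully polarized along a unit vector $\mathbf m=(\xi,\eta,\zeta)$, and $\psi^\dagger F_z^2\psi=(1+\zeta^2)/2$. On $\mathcal M$, $|\mathcal D\psi|^2$ equals $\frac12|\mathbf m'-\hat z\times\mathbf m|^2$ plus the square of the superflow, where a prime denotes $\partial_x$.

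Transverse gradients only add energy. For a texture depending on $x$ alone, the superflow can be removed by a choice of phase. We are left with

$$
e=\tfrac12|\mathbf m'|^2-(\xi\eta'-\eta\xi')+V,\qquad V=\tfrac12-h\xi-\tfrac12\Delta\zeta^2,\tag{4}
$$

where $\Delta=1-\lambda$. This describes a uniaxial chiral magnet in a transverse field. We first minimize Eq. (4) and return to finite $j$ in Sec. IV C.

## III. Condensates with uniform density

### A. PW and ZM states

For $h<\Delta$, the best constant textures are the two PW states,

$$
\mathbf m=(a,0,\pm b),\quad a=\frac h\Delta,\quad b=\sqrt{1-a^2},\qquad e_{\rm PW}=\frac\lambda2-\frac{h^2}{2\Delta}.
$$

For $h\ge\Delta$, the best one is the ZM state $\mathbf m=\hat x$, with $e_{\rm ZM}=\frac12-h$. The two join continuously at $h=\Delta$.

### B. Stability and absence of a soft roton

Around the ZM state the chiral term is a total derivative through quadratic order. The second variation of Eq. (4) is

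$$
\tfrac12\left[\eta'^2+\zeta'^2+h\eta^2+(h-\Delta)\zeta^2\right].\tag{5}
$$

It is strictly positive for all $h>\max(0,\Delta)$, and it is softest at zero wave number.

Around the PW state, a fluctuation with wave number $k$ is stable when $(k^2/b^2+\Delta)(k^2+\Delta)\ge4k^2$. This holds for all $k$ exactly when $\sqrt\Delta\ge2b/(1+b)$. On the PW-STR3 line $\sqrt\Delta=1/C$, and Appendix A shows that $1/C>2b/(1+b)$.

Both uniform states are therefore strictly stable where the stripe replaces them. Linear analysis cannot locate either boundary.

## IV. Stripe condensates

### A. Soliton lattice

For planar textures $\mathbf m=(\cos\phi,\sin\phi,0)$, Eq. (4) becomes the sine-Gordon energy $\frac12(\phi'-1)^2-h\cos\phi$ [7,8]. Differentiating Eq. (1) gives

$$
\frac{d}{da}\frac{a}{C^2}=\frac{2(1-a^2)K(a)}{\pi C^3}>0 .\tag{6}
$$

Hence $a/C^2$ increases from $0$ to $h_c=\pi^2/16$ as $a$ goes from $0$ to $1$. For $h<h_c$, define $a$ and the related quantities by

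$$
h=\frac a{C^2},\qquad \lambda_c(h)=1-\frac1{C^2},\qquad v(\phi)=\frac{|e^{i\phi}-a|}{C},\qquad e_S=\frac12-\frac{1+a^2}{2C^2}.\tag{7}
$$

The planar energy density is then

$$
e=e_S+\tfrac12(\phi'-v)^2+(v-1)\phi' .\tag{8}
$$

Because $v$ has angular mean one, the last term is the derivative of a bounded function. The best planar state thus solves $\phi'=v(\phi)$ and has energy $e_S$. It has $\mathcal F_z\equiv0$ and is the high-density form of STR3.

### B. Exclusion of all other states

It remains to rule out tilted spirals, magnetized stripes and aperiodic textures. The competition is close: at weak Raman coupling, spirals of all cone angles are degenerate through order $h^2$ on the line $\lambda=\lambda_c$.

We complete the square after adding a total derivative, a standard device in Hamilton-Jacobi theory [11]. The required function comes from the following lemma, proved in Appendix A. Write $\mathbf r=(\xi,\eta)$ and $w=|\mathbf r-(a,0)|$.

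**Lemma.** *For $0<a\le1$ there is a Lipschitz vector field $\mathbf W$ on the closed unit disk such that*

$$
\nabla\cdot\mathbf W=2C(a),\qquad |\mathbf W|^2-(\mathbf r\times\mathbf W)^2\le w^2 ,\tag{9}
$$

*with equality on the unit circle. It is smooth for $a<1$, and smooth on each half disk $\pm\eta\ge0$ for $a=1$.*

Set $\omega=(W_\xi\,d\eta-W_\eta\,d\xi)/C$. The divergence condition implies $\xi\,d\eta-\eta\,d\xi=\omega+du$ for a bounded function $u(\xi,\eta)$. The squared norm of $\omega$ on the unit sphere is

$$
|\omega|^2=\frac{|\mathbf W|^2-(\mathbf r\times\mathbf W)^2}{C^2}.
$$

Every texture therefore satisfies, pointwise,

$$
e+u'=\tfrac12|\mathbf m'|^2-\omega(\mathbf m')+V\ \ge\ V-\tfrac12|\omega|^2\ \ge\ V-\frac{w^2}{2C^2}.\tag{10}
$$

We use $w^2=1+a^2-2a\xi-\zeta^2$ and choose $a$ separately in three regions.

(i) **STR3 region:** $h<h_c$ and $\lambda>\lambda_c(h)$. With $a$ from Eq. (7), the right side of Eq. (10) is

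$$
e_S+\tfrac12(\lambda-\lambda_c)\zeta^2 .\tag{11}
$$

(ii) **ZM region:** $h>h_c$ and $\lambda>1-h$. With $a=1$, it is

$$
e_{\rm ZM}+\tfrac12(h-h_c)w^2+\tfrac12(h-\Delta)\zeta^2 .\tag{12}
$$

(iii) **PW region:** $\lambda<\lambda_c(h)$ for $h<h_c$, and $\lambda<1-h$ for $h\ge h_c$. With $a=h/\Delta<1$, it is

$$
e_{\rm PW}+\tfrac12(\Delta-C^{-2})w^2 .\tag{13}
$$

Here $\Delta C^2=h/(a/C^2)>1$, by the monotonicity in Eq. (6).

The average of $u'$ vanishes. In each region the added terms are nonnegative, and the corresponding state attains the bound. Equality forces $\zeta=0$ and $\phi'=v$ in (i), and $w=0$ in (ii) and (iii). The regions and their boundaries cover all $h>0$ and all $\lambda$, so this solves Eq. (4) completely.

### C. Finite density

The classification extends to the full GP energy.

**Theorem.** *Fix $\gamma>0$. The following hold for all sufficiently large $j$.*

*(a) For $(h,\lambda)$ in a given compact subset of region (i), (ii) or (iii), the ground state of Eq. (3) is unique up to symmetries. It is, respectively, a periodic stripe with $\mathcal F_z\equiv0$, a ZM state, or a single plane wave. It converges to the state found above as $j\to\infty$.*

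*(b) Let $\lambda=2j\ell$ with fixed $0<\ell<1$, and fix $h$. The ground state is such a stripe if $h<h_c\sqrt{(1-\ell)/(1+\ell)}$, and a ZM state if $h$ exceeds this value.*

*(c) At fixed $\lambda>1-h_c$, or at fixed $\ell$, the STR3-ZM transition is continuous. It occurs at a coupling $h_c^{(j)}$ that tends to the value in (a) or (b). At fixed chemical potential, the period diverges as*

$$
L\simeq\kappa_j^{-1}\ln\frac1{h_c^{(j)}-h},\qquad \lim_{j\to\infty}\kappa_j=\frac\pi4 .\tag{14}
$$

The proof is in Appendixes B and C. It constructs an exact GP solution near the limiting state, then adjusts $u$ so that this solution saturates a pointwise lower bound.

### D. Period, contrast and multicritical point

In region (i) the limiting period is

$$
L=\oint\frac{d\phi}{v}=4C(a)K(a),\tag{15}
$$

in units of $1/2k_r$. It starts from the Raman wavelength $\pi/k_r$ at $h=0$ and diverges at $h_c$. The stripe then consists of widely separated $2\pi$ solitons of finite width, which no fixed number of plane waves can describe.

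Equation (B3) below gives the density profile,

$$
n(x)=1-\frac{v(v-1)}{\gamma j}+o(1/j).\tag{16}
$$

As $h\to h_c$, $v$ ranges over $[0,\pi/2]$. To leading order in $1/j$, the contrast therefore tends to

$$
\frac{n_{\max}-n_{\min}}{2}=\frac{(\pi-1)^2E_r}{2(c_0+c_2)\bar n}.\tag{17}
$$

The contrast stays finite although the transition is continuous. It is the number of fringes per unit length that vanishes.

The first-order line starts as $\lambda_c=\frac12h^2+\frac{11}{32}h^4+\cdots$. Its magnetization jump $\sqrt{1-a^2}$ vanishes at the point (2). By Eq. (6), it arrives there tangent to the STR3-ZM line.

## V. Discussion and conclusion

The control parameter is $j=(2k_r\xi_s)^{-2}$, where $\xi_s=(2m_a|c_2|\bar n)^{-1/2}$ is the spin healing length. The regime studied here can thus be approached by raising the density or by reducing the angle between the Raman beams. Strongly ferromagnetic $^7$Li, with $c_2/c_0\approx-0.5$ [6], is a natural candidate. The signatures are a growing fringe spacing at finite contrast and the absence of roton softening on the ZM side.

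The ferromagnetic diagrams plotted in Refs. [4] and [6] have $j=0.025$ and $j=0.4$. Our theorem concerns large $j$ and does not contradict them, and we have not estimated the threshold in $j$. At finite $j$ the theorem leaves open shrinking neighborhoods of the two PW boundaries and of the tip $\Lambda=2|c_2|\bar n$. All results are for mean-field theory at zero temperature and zero linear Zeeman field.

The solution of Eq. (4) also applies to fully polarized condensates of any spin $F$. Their energy per particle is $F$ times Eq. (4), up to a constant, with $\lambda$ replaced by $(2F-1)\lambda$.

In summary, the ferromagnetic phase diagram has an exact high-density form, and its states are global GP minimizers at large finite density. The stripe phase ends by soliton nucleation, and the triple point saturates at the universal position (2).

## Appendix A: Proof of the Lemma

Let $b=\sqrt{1-a^2}$, and let a dot denote $d/d\eta$. We construct $\mathbf W$ for $0\le\eta\le1$ and extend it by reflection in the $\xi$ axis.

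The horizontal chord at height $\eta$ ends at $\xi=\pm\xi_b$, with $\xi_b=\sqrt{1-\eta^2}$. Let $R_\pm$ be the distances from these endpoints to $(a,0)$. Define

$$
S=\tfrac12(R_++R_-),\qquad P=\sqrt{S^2-a^2},\qquad Q=R_+R_-=\sqrt{b^4+4a^2\eta^2}.
$$

Elementary algebra gives

$$
R_\pm=S\mp\frac{a\xi_b}{S},\quad S^2=\frac{1+a^2+Q}{2},\quad Q=2P^2-b^2,
$$

$$
(S^2-1)P^2=a^2\eta^2,\qquad PQ\dot P=a^2\eta .\tag{A1}
$$

As $\eta$ goes from $0$ to $1$, $P$ increases from $b$ to $1$.

**Construction.** For a function $\tau(\eta)$, put

$$
\mathbf W=\Big(\alpha\xi-\frac aS,\ \beta\Big),\qquad \alpha=S-\eta\tau,\qquad \beta=\eta S+(1-\eta^2)\tau .
$$

Then $\mathbf r\cdot\mathbf W=R_\pm$ at the ends of the chord, and $\mathbf r\times\mathbf W=\xi\tau+a\eta/S$.

The quantity $w^2-|\mathbf W|^2+(\mathbf r\times\mathbf W)^2$ is quadratic in $\xi$, with leading coefficient $1-\alpha^2+\tau^2$. It vanishes at both ends of the chord, because $|\mathbf W|^2-(\mathbf r\times\mathbf W)^2=(\mathbf r\cdot\mathbf W)^2$ on the unit circle. Hence

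$$
w^2-|\mathbf W|^2+(\mathbf r\times\mathbf W)^2=(\alpha^2-\tau^2-1)(1-\xi^2-\eta^2).\tag{A2}
$$

The divergence is

$$
\alpha+\dot\beta=2S+\eta\dot S+\xi_b^{-1}\frac{d}{d\eta}(\xi_b^3\tau).\tag{A3}
$$

It equals $2C$ if we choose

$$
\xi_b^3\,\tau(\eta)=\int_0^\eta\sqrt{1-t^2}\,\big[2C-2S(t)-t\dot S(t)\big]\,dt .\tag{A4}
$$

An integration by parts gives

$$
\int_0^1\sqrt{1-t^2}\,(2S+t\dot S)\,dt=\int_0^1\frac{S\,dt}{\sqrt{1-t^2}}=\frac{\pi C}{2}.
$$

The integral in Eq. (A4) therefore vanishes at $\eta=1$, and $\tau$ is smooth there. For $a<1$, $S$ is smooth and even and $\tau$ is smooth and odd. For $a=1$, $S=\sqrt{1+|\eta|}$. This gives the stated regularity. It remains to prove $\alpha^2-\tau^2\ge1$.

**Lower bound on $\tau$.** By Eq. (A1),

$$
\eta\dot S=\frac14\Big(\frac QS-\frac{b^4}{QS}\Big).
$$

Since $Q$, $S$ and $Q/S$ increase with $\eta$, so does $2S+\eta\dot S$. The integrand in Eq. (A4) thus changes sign once, from positive to negative. Its total integral is zero, so $\tau\ge0$.

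**Upper bound on $\tau$.** For $\tau\ge0$, the expression

$$
\alpha^2-\tau^2-1=S^2-1-2S\eta\tau-(1-\eta^2)\tau^2
$$

decreases with $\tau$. Using Eq. (A1), one checks that it vanishes at

$$
\bar\tau=\frac{a^2\eta}{SP(1+P)},\qquad\text{for which}\qquad \bar\alpha=\frac{S^2+P}{S(1+P)},\quad \bar\beta=\frac{\eta S}{P}.
$$

The divergence belonging to $\bar\tau$ is

$$
\Gamma=\bar\alpha+\dot{\bar\beta}=\frac1S\left[2P+\frac{a^2}{1+P}+\frac{a^2P}{Q}\right].
$$

Its derivative satisfies

$$
\frac{S^3}{a^2}\frac{d\Gamma}{dP}=2-\frac{S^2+P+P^2}{(1+P)^2}-\frac{S^2(2P^2+b^2)}{Q^2}-\frac{P^2}{Q}.
$$

The three subtracted terms are bounded below as follows:

- The first is at least $3/4$, because $S\ge1$.
- The second is at least $1$, because $S^2-Q=1-P^2\ge0$ and $2P^2+b^2\ge Q$.
- The third is at least $1/2$, because $Q\le2P^2$.

Their sum exceeds $2$, so $\Gamma$ is strictly decreasing in $\eta$.

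Now let $Z=\xi_b^3(\bar\tau-\tau)$. It vanishes at $\eta=0$ and $\eta=1$, and Eq. (A3) gives $\dot Z=\xi_b(\Gamma-2C)$. Thus $Z$ first rises and then falls, so $Z\ge0$. We conclude that $0\le\tau\le\bar\tau$, and Eq. (A2) proves the Lemma. ∎

For $a<1$ the same argument gives $2C<\Gamma|_{\eta=0}=(1+b)/b$, which was used in Sec. III B.

## Appendix B: Proof of the Theorem at fixed λ

We work with $\mu$ in a bounded interval and impose the mean density at the end.

### 1. A pointwise bound

Let $U(\psi)$ be real, bounded and phase invariant, and let $G=\partial U/\partial\psi^\dagger$. Completing the square gives

$$
\mathcal L+\partial_xU=|\mathcal D\psi+G|^2+|\nabla_\perp\psi|^2+\Phi(\psi),\tag{B1}
$$

$$
\Phi=j\mathcal V-h\mathcal F_x+\lambda\psi^\dagger(F_z^2-\tfrac12)\psi-\mu(n-1)-|G|^2-2\,\mathrm{Re}\,(iG^\dagger F_z\psi).
$$

Suppose a configuration depends only on $x$, obeys $\mathcal D\psi=-G$, and stays in the set where $\Phi$ is minimal. Then it is a ground state, and every other ground state must satisfy the same conditions.

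Start from $U_0=u(\boldsymbol{\mathcal F}/n)$, multiplied by a smooth cutoff in $n$ that equals one near $n=1$. Here $u$ is the function of Sec. IV B for the region considered. Write the resulting $\Phi$ as $j\mathcal V+\Phi_0$.

On $\mathcal M$ we have $G=\nabla u\cdot(\mathbf F-\mathbf m)\psi$, which is tangent to $\mathcal M$. Consequently $\Phi_0=V-\frac12|\omega|^2$ there. Let $e_0$ be the limiting ground-state energy. Let $\Sigma$ be the set traced by the limiting ground states, which is the equator, one point, or two points. By Eqs. (11)–(13), $\Phi_0|_{\mathcal M}$ equals $e_0$ on $\Sigma$ and grows at least quadratically away from it.

In region (ii), $u$ is not smooth at $\hat x$, and we modify it there. Let $d$ be the distance to $\hat x$. The choice $u_{\rm loc}=\eta$ gives $|\omega|^2=(1-\xi)^2=O(d^4)$, so it also yields quadratic growth near $\hat x$. After matching constants, $u-u_{\rm loc}=O(d^2)$.

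Interpolate from $u_{\rm loc}$ to $u$ with a logarithmic cutoff $\chi$ satisfying $|\nabla\chi|\le\delta/d$. By convexity of $|\omega|^2$, the loss is $O(\delta d^2)$. For small $\delta$ the quadratic growth survives, and $U_0$ is now smooth near $\Sigma$.

### 2. Exact solutions at finite j

In regions (ii) and (iii), minimize the energy over single plane waves. The minimizer $\psi_j$ solves the GP equation and carries no current. It tends to $\Sigma$ as $j\to\infty$, since its energy is at most $e_0$ and $\mathcal V(\psi_j)\to0$.

In region (i), consider the $\Theta$-invariant spinors

$$
\psi=\big(\rho e^{-i\phi}/\sqrt2,\ z,\ \rho e^{i\phi}/\sqrt2\big),\qquad n=z^2+\rho^2,\quad A=z^2-\rho^2 .
$$

They have $\mathcal F_z=0$ and no current. By symmetry, stationary points within this class solve the full GP equation. The energy density is

$$
\mathcal L=\rho'^2+z'^2+\rho^2(\phi'-1)^2-2h\rho z\cos\phi-\tfrac12\lambda A-\mu(n-1)+j\mathcal V .\tag{B2}
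$$

Regard $x$ as time, with $p_\phi=2\rho^2(\phi'-1)$ and conserved Hamiltonian $\mathcal H$. Put $(\rho,z)=(1,1)/\sqrt2+\nu/j$. Then

$$
2j^{-1}\nu''=B\nu+f(\phi,p_\phi,\mu)+O(1/j),
$$

where $B>0$ is the Hessian of $\mathcal V$ and $f$ is smooth. Thus $(\nu,\nu'/\sqrt j)$ are fast variables with real, nonzero growth rates.

We apply Fenichel's theorem [12] with $\epsilon=j^{-1/2}$. Consider a smooth system $\epsilon X'=f_1(X,Y,\epsilon)$, $Y'=f_2(X,Y,\epsilon)$. Suppose $f_1(X_0(Y),Y,0)=0$ on a compact domain, and $\partial_Xf_1$ has no eigenvalue on the imaginary axis there. Then, for any finite $k$ and small $\epsilon$, there is a locally invariant graph $X=X_0(Y)+O(\epsilon)$ of class $C^k$ in $Y$, $\epsilon$ and parameters.

On this graph, $n-1$, $A$, $\rho'$ and $z'$ are $O(1/j)$ in $C^k$ as functions of $(\phi,p_\phi)$. The flow is $C^k$-close to that of the pendulum $\mathcal H=\frac12p_\phi^2+p_\phi+h\cos\phi$. Varying Eq. (B2) with respect to $n$ at fixed $A$ gives

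$$
\gamma j(n-1)=\mu-\big[\tfrac12(\phi'-1)^2-h\cos\phi\big]+o(1).\tag{B3}
$$

The level curves of $\mathcal H$ that wind in $\phi$ are periodic GP solutions. Their action

$$
I=\oint2\,\mathrm{Re}\,(\mathcal D\psi)^\dagger d\psi
$$

satisfies $dI/d\mathcal H=L>0$. The limiting stripe has $I=\oint(v-1)\,d\phi=0$. For large $j$ there is therefore a nearby orbit $\psi_j$ with $I=0$, and its $-\mathcal H$ tends to $e_S$.

### 3. Global minimality

Near $\Sigma$, fix the phase by $\psi_0>0$. As coordinates use two coordinates for the direction of $\boldsymbol{\mathcal F}$, together with $(n-1,\mathrm{Re}A,\mathrm{Im}A)$. The function $\mathcal V$ is a positive quadratic form in the last three. For a uniform state, let $y$ denote all five coordinates. For the stripe, let $y=(\zeta,n-1,\mathrm{Re}A,\mathrm{Im}A)$, with $\phi$ the remaining coordinate.

We choose $U=U_0+\delta U$ so that $G=-\mathcal D\psi_j$ along $\psi_j$. This is compatible with phase invariance because the current vanishes.

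- For a uniform state, take $\delta U$ linear in $y$. In the PW case, add its $\Theta$ image near the second point.
- For the stripe, whose orbit is a graph $y_j(\phi)$, take
$$
\delta U=\delta_0(\phi)+\delta_1(\phi)\cdot[y-y_j(\phi)].
$$
The function $\delta_0$ is periodic precisely because $I=0$.

In both cases, multiply $\delta U$ by a fixed cutoff equal to one near $\Sigma$.

The limiting state satisfies $\mathcal D\psi=-G$ for $U_0$, since it saturates Eq. (10). Hence the coefficients of $\delta U$ tend to zero. For the stripe, $\delta_0\to0$ in $C^1$, while $\delta_1$ and $y_j$ tend to zero in Lipschitz norm. It follows that $\Phi-j\mathcal V\to\Phi_0$ uniformly. Near $\Sigma$ the convergence holds in $C^2$ with respect to $y$, uniformly in $\phi$.

Three facts now complete the argument.

*First, $\Phi$ is stationary on the solution.* The solution makes $\int\mathcal L\,dx$ stationary and makes the squares in Eq. (B1) vanish. Therefore $\partial_y\Phi=0$ along it. Its value there is constant: it equals $\mathcal L$ for a uniform state and $-\mathcal H$ for the stripe. This value tends to $e_0$.

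*Second, $\Phi$ is strictly convex in $y$ in a fixed thin neighborhood of $\Sigma$.* The block of its Hessian along $\mathcal M$ is positive by the quadratic growth in step 1. The normal block is positive and of order $j$. The mixed entries are bounded.

*Third, outside this neighborhood $\Phi\ge e_0+c$ for some $c>0$ and all large $j$.* Near $\mathcal M$ this follows from step 1. Away from $\mathcal M$ the term $j\mathcal V$ dominates.

Thus $\Phi$ is minimal exactly on $\psi_j$ and its symmetry images, and Eq. (B1) gives global minimality and uniqueness. In region (ii), uniqueness forces $\psi_j$ to be $\Theta$ invariant up to a phase, so its magnetization $\mathcal F_z$ and its momentum vanish. All estimates are uniform on compact parameter sets.

The mean density is continuous in $\mu$ and obeys $\gamma j(\langle n\rangle-1)=\mu-e_0+o(1)$. For the stripe this is the average of Eq. (B3). For a uniform state it follows by varying the norm. Some bounded $\mu$ therefore gives $\langle n\rangle=1$, which proves (a). Inserting $\phi'=v$ and $\mu=e_S+o(1)$ in Eq. (B3) gives Eq. (16).

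### 4. The STR3-ZM transition

Fix $\lambda>1-h_c$ and take $h$ in a small fixed interval around $h_c$. Use the unmodified $U_0$ for $a=1$, with $\Sigma$ the equator. By Eq. (11), the growth in $\zeta$ is still quadratic, and $\Phi_0$ is uniformly smooth on each slice of constant $\phi$.

The reduced flow has a saddle at $\phi=0$, which is the ZM solution. Denote its Hamiltonian by $\mathcal H_*$ and its growth rate by $\kappa_j$, which tends to $\sqrt h$. The separatrix with $\phi'\ge0$ and the nearby winding orbits are uniformly Lipschitz graphs over $\phi$. They are uniformly close to the limiting separatrix.

Step 3 needs only this much regularity. The function $U$ is now Lipschitz in $\phi$, and Eq. (B1) holds almost everywhere. The difference $h-h_c$ enters as a further small perturbation.

The separatrix action $I_*(h)$ converges in $C^1$ to $8\sqrt h-2\pi$. It thus has a simple zero $h_c^{(j)}\to\pi^2/16$.

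For $h<h_c^{(j)}$ we have $I_*<0$, so an orbit with $\mathcal H>\mathcal H_*$ has $I=0$. By step 3 it is the ground state. Near a saddle,

$$
\frac{dI}{d\mathcal H}=L\simeq\kappa_j^{-1}\ln\frac1{\mathcal H-\mathcal H_*}.
$$

The condition $I=0$ gives $(\mathcal H-\mathcal H_*)L\simeq|I_*|\propto h_c^{(j)}-h$, and Eq. (14) follows.

For $h\ge h_c^{(j)}$, build $U$ from the separatrix. It then fails to be periodic by $-I_*\le0$. Repair this by adding $I_*\sigma(\phi)$ to $d\delta_0/d\phi$, where $\sigma\ge0$ is a bump of unit integral near $\phi=\pi/2$.

Near $\Sigma$, the repair changes $\Phi$ by $I_*\sigma\,[\phi'+O(I_*)]$, where $\phi'$ is the velocity defined by $\mathcal D\psi=-G$. This velocity is bounded below by a positive constant on the support of $\sigma$, so the change is nonnegative. Hence $\Phi\ge-\mathcal H_*$ still holds, and the ZM state is the ground state.

As $L\to\infty$, all spatial averages approach their ZM values, so the transition is continuous. The mean density is continuous and nondecreasing in $\mu$. It is strictly increasing, because one state cannot solve the GP equation for two values of $\mu$. The transition is therefore also continuous at fixed mean density. This proves (c) at fixed $\lambda$. ∎

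## Appendix C: Large quadratic Zeeman field

For $\lambda=2j\ell$, the terms of order $j$ in Eq. (3) are, up to a constant, $j$ times

$$
\mathcal V_\ell=\tfrac12\gamma(n-1)^2+\tfrac12(|A|-\ell)^2+\ell\big(|A|+n-2|\psi_0|^2\big).
$$

The last bracket is nonnegative, because

$$
|A|\ge|\psi_0|^2-2|\psi_+\psi_-|\ge2|\psi_0|^2-n .
$$

Up to a global phase, $\mathcal V_\ell$ vanishes only on the circle of $\Theta$-invariant spinors with $\rho^2=(1-\ell)/2$ and $z^2=(1+\ell)/2$. This is the known broken-axisymmetry state [13]. The function $\mathcal V_\ell$ grows quadratically in all four transverse directions: $n$, $|A|$, $|\psi_+|-|\psi_-|$ and $\arg(\psi_+\psi_-/\psi_0^2)$.

On the circle, Eq. (B2) reduces to

$$
(1-\ell)\Big[\tfrac12(\phi'-1)^2-\tilde h\cos\phi\Big],\qquad \tilde h=h\sqrt{\frac{1+\ell}{1-\ell}} .
$$

Take $U_0=u(\phi)$ near the circle, with $du/d\phi=(1-\ell)(1-v)$ and $v$ of angular mean one. Then, on the circle,

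$$
\Phi_0=(1-\ell)\big[\tfrac12(1-v^2)-\tilde h\cos\phi\big].
$$

For $\tilde h\le h_c$, use $v$ from Eq. (7) with $h$ replaced by $\tilde h$. This makes $\Phi_0$ constant.

For $\tilde h>h_c$, the function $2\sqrt{\tilde h}\,|\sin(\phi/2)|$ has mean greater than one. We can then choose a smooth $v\ge0$ of mean one that vanishes near $\phi=0$ and lies strictly below this function for $\phi\ne0$. With this choice, $\Phi_0$ has a unique, nondegenerate minimum at $\phi=0$.

Steps 2–4 of Appendix B now apply with $\mathcal V_\ell$ in place of $\mathcal V$. Convexity in the four transverse directions follows directly from the Hessian of $j\mathcal V_\ell$. The mean density is fixed as before, since $\gamma j(\langle n\rangle-1)$ differs from $\mu$ by a bounded term. The transition is at $\tilde h=h_c$, which proves (b) and the remaining case of (c). ∎
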